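\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Estimation in Ferromagnetic Tensor Ising Models]{Polynomial-Time Estimation in All Ferromagnetic Tensor Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor Ising model is an exponential family for binary data with higher-order interactions. Its normalizing constant is difficult to compute, so its natural parameter is usually estimated by maximum pseudolikelihood. This method is known to be consistent under spectral or degree conditions on the interactions, and it can fail without them. In this paper we ask when the parameter can be estimated from a single sample in polynomial time. For ferromagnetic models the answer is: whenever it can be estimated at all. We construct one polynomial-time estimator which, on every sequence of hypergraphs with positive weights, is consistent on any open interval on which some estimator is consistent. Nothing is assumed about the spectrum, the degrees, the order of the interactions, or the growth of the log-partition function. The main step is an algorithm that solves the likelihood equation up to a factor $1\pm\ve$ in the parameter, in time $n^{O(1)}\ve^{-O(1/\ve^2)}$ for a model of size $n$. Its additive error tends to zero with $n$, although approximating the partition function of these models is \#BIS-hard. Finally, we show that the sign condition cannot be dropped. For every order $p\geq2$ there are signed $p$-tensors for which a $\sqrt N$-consistent estimator exists at every temperature, but no polynomial-time estimator is consistent unless $\mathrm{NP}=\mathrm{RP}$.
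\end{abstract}

\maketitle

\section{Introduction}

The Ising model is the standard description of dependent binary observations on the nodes of a network. Often the network is known but only one configuration is observed, and the task is to estimate the strength of the dependence. The likelihood contains a sum over exponentially many configurations, so work on this problem has centered on Besag's maximum pseudolikelihood (MPL) estimate \cite{besag}, which avoids that sum. Chatterjee \cite{chatterjee} proved that it is $\sqrt N$-consistent when the interaction matrix has bounded norm and the log-partition function grows linearly. Later work has given other rates \cite{BM}, extensions to many parameters \cite{DDDK}, limiting distributions \cite{deb}, and optimal procedures on random graphs \cite{MBCB}.

Dependence among groups of more than two nodes is described by the tensor Ising model. Let $E$ be a collection of non-empty subsets of $\{1,\ldots,N\}$, called hyperedges, with non-zero weights $J=(J_e)_{e\in E}$. For $x\in\{-1,1\}^N$ write $x_e:=\prod_{i\in e}x_i$. The model with parameter $\beta\geq0$ is
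\begin{equation}\label{model}
\p_\beta(x)=2^{-N}e^{\beta H(x)-F(\beta)},\qquad H(x):=\sum_{e\in E}J_ex_e,
\end{equation}
where $F$ is the \emph{log-partition function}. If all hyperedges have $p$ elements, this is the $p$-tensor Ising model, and $J_e$ is $p!$ times the corresponding entry of the tensor. The model is \emph{ferromagnetic} if $J_e>0$ for all $e$. This covers the Ising model on every hypergraph with positive weights, including the hypergraph stochastic block model (HSBM) and the tensor Curie--Weiss model.

Mukherjee, Son and Bhattacharya \cite{MSB} set out to find the precise conditions under which $\beta$ can be estimated from one sample of \eqref{model}. They showed that the MPL estimate is $\sqrt N$-consistent if a local interaction matrix satisfies a spectral condition and $F(\beta)=\Omega(N)$. For the HSBM they found a threshold above which these conditions hold and below which no estimator is consistent. So in that model, computational tractability does not shrink the range of parameters that can be estimated. Their results, like those of \cite{DDP,MSW}, need assumptions on the interactions, and the MPL estimate can indeed be inconsistent in models where estimation is easy (Example \ref{ex:mpl}). This leaves open the general question: \emph{if $\beta$ can be estimated consistently, can this be done in polynomial time?}

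We show that the answer is yes for all ferromagnetic models (Corollary \ref{cor:consistent}), and that it is no for signed tensors of every order unless $\mathrm{NP}=\mathrm{RP}$ (Theorem \ref{thm:hard}). The positive result comes from an approximation scheme for the likelihood equation (Theorem \ref{thm:main}). The difficulty is that a consistent estimator may exist when the Fisher information diverges arbitrarily slowly. An approximation of $F$ with error $o(N)$, or even $N^{0.01}$, is then of no use. Our algorithm instead errs by a small relative change of $\beta$, whatever the scale of the information.

\subsection{Related Work on Approximating the Partition Function}

For ferromagnetic models with $p=2$, Jerrum and Sinclair \cite{JS} gave a fully polynomial approximation scheme for $e^{F}$. For general hyperedges, $e^F$ is a weight enumerator of a binary linear code, up to an explicit factor. Goldberg and Jerrum \cite{GJ} showed that approximating it is at least as hard as \#BIS, the problem of approximately counting independent sets in bipartite graphs, for which no polynomial-time algorithm is known. The closest algorithmic result to ours is the recent one of Liu and Yin \cite{LY}. They approximate \#BIS, and more generally log-supermodular partition functions on $n$ Boolean variables, in time $\exp(\widetilde O(n^{1/3}))$. This includes the random-cluster form of \eqref{model}. Their guarantee is stronger than ours, but their running time is not polynomial. Mean-field methods \cite{JKR} have errors that grow with $N$ and the norm of $J$.

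Several ingredients of our proof are known. We use the Fortuin--Kasteleyn representation in its form for binary matroids \cite{GJ}, and the representation of a log-Laplace transform as a stochastic control problem \cite{BDM}; a related formula with alternating expectations and maxima is in \cite{HJ}. Sampled scenario trees are standard in multistage optimization \cite{SS}, and submodular minimization was applied to log-supermodular partition functions in \cite{DK}. What is new here is the error analysis, which compares the sampled problem with the model at nearby temperatures.

On the negative side, \cite{BGS,montanari} show that recovering a high-dimensional parameter from its sufficient statistics is hard. In Theorem \ref{thm:hard} the parameter is one real number and the estimator sees the whole sample.

\section{Statements of the Main Results}

In Sections \ref{sec:approx} and \ref{sec:est} the model is ferromagnetic. We write $J(E):=\sum_eJ_e$, and $n\geq 3$ is any number with $n\geq\max\{N,|E|,J(E)\}$. The letter $C$ denotes absolute constants.\footnote{Algorithms are randomized, and running times count arithmetic operations. The logarithms and Poisson probabilities that we use are needed only to polynomially many bits, so for rational inputs the same bounds hold for bit complexity, up to a polynomial in the input length.}

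\subsection{Approximating the Likelihood Equation}\label{sec:approx}

Let $U(\beta):=F'(\beta)=\e_\beta H(X)$. This function is increasing, and the maximum likelihood estimate is the solution of $U(\beta)=H(X)$.

\begin{thm}\label{thm:main}
There is an algorithm which, given a ferromagnetic model, $b\in[1/n,n]$ and $\ve\in(0,\frac12]$, runs in time $n^C\ve^{-C/\ve^2}$ and returns numbers $\hat U$ and $\hat F$ such that, with probability at least $3/4$,
\begin{align}
U((1-\ve)b)-\tfrac1n&\leq\hat U\leq U((1+\ve)b)+\tfrac1n,\label{eq:mainU}\\
F((1-\ve)b)-\tfrac1n&\leq\hat F\leq F((1+\ve)b)+\tfrac1n.\label{eq:mainF}
\end{align}
In particular, the running time is polynomial in $n$ for $\ve=\ve_n:=\min\{\frac12,\sqrt{\log\log n/\log n}\}$.
\end{thm}

The proof is given in Section \ref{sec:pfmain}. We write $F(b)$ as the value of a control problem for a Poisson process of hyperedges, and allow the control to change only $O(1/\ve^2)$ times. On a sampled tree of polylogarithmic degree, this restricted problem is a supermodular maximization, which can be solved exactly. Sampling raises the value, by at most a second difference of $F$. Restricting the control lowers it, by at most a small multiple of an increment of $U$. Both errors are absorbed by a change of $b$.

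\subsection{Consistent Estimation}\label{sec:est}

Let $\alpha(b,b'):=\sum_x\min\{\p_b(x),\p_{b'}(x)\}$. This is the smallest sum of the two error probabilities of any test between $\p_b$ and $\p_{b'}$. The next theorem compares an efficiently computable estimator with this benchmark in finite samples.

\begin{thm}\label{thm:est}
For $\ve\in(0,\frac12]$ there is an estimator $\tilde\beta$, computable from $(E,J,X)$ in time $n^C\ve^{-C/\ve^2}$, such that for every ferromagnetic model, every $\beta\in[1/n,n]$ and every $0<\Delta\leq\beta$,
\[
\p_\beta\left(\frac{\beta-\Delta}{1+\ve}<\tilde\beta<\frac{\beta+\Delta}{1-\ve}\right)\geq1-3\alpha(\beta,\beta-\Delta)-3\alpha(\beta,\beta+\Delta)-\frac1n.
\]
\end{thm}

\begin{cor}\label{cor:consistent}
There is an estimator, computable in time polynomial in $N+|E|$, with the following property. Take any sequence of ferromagnetic models with $N\to\infty$ and any open interval $I\subseteq(0,\infty)$. If some sequence of estimators is consistent at every $\beta\in I$, then this estimator is consistent at every $\beta\in I$.
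\end{cor}

The proofs are given in Section \ref{sec:pfest}. The estimator is not told $I$, and the weights are unrestricted. For $p$-tensors with $p$ fixed, the running time is polynomial in $N$. The MPL estimate does not have this property, as the following example shows.

\begin{example}\label{ex:mpl}
Fix $p\geq2$ and divide the nodes into groups of size $2p$. Split each group into two disjoint $p$-element hyperedges of weight $N$, and add a third, of weight $1$, that meets both. The variables $X_e$ are independent, and the light ones have mean $\tanh\beta$, so $\beta$ can be estimated at rate $1/\sqrt N$. However, with probability tending to one, $X_e=1$ on all heavy hyperedges. Every spin then agrees with the sign of its local field, and the MPL estimate is $+\infty$.
\end{example}

\begin{remark}[Estimation thresholds]\label{rem:threshold}
Suppose $n$ is polynomial in $N$, and there is $\beta^*\in(0,\infty)$ with $F(\beta)=O(1)$ for $\beta<\beta^*$ and $F(\beta)=\Omega(N)$ for $\beta>\beta^*$. This is the transition found in \cite{MSB} for the HSBM, where $\beta^*$ is given by a variational formula. By convexity, $U$ has the same orders of magnitude as $F$ on the two sides. So if the estimator of Theorem \ref{thm:est} is run with $\ve=\ve_n$ and with $\sqrt N$ in place of $H(X)$, its output converges to $\beta^*$, by \eqref{eq:approxmle} below. Such a threshold can therefore be located in polynomial time on any hypergraph.
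\end{remark}

\begin{remark}[Rates]
Theorem \ref{thm:est} does not give a $\sqrt N$ rate. In polynomial time it adds a relative error of order $\sqrt{\log\log n/\log n}$ to the statistical error, so the MPL estimate has the better guarantee when the conditions of \cite{MSB} hold. We do not know whether the optimal rate is attainable in polynomial time for all ferromagnetic models.
\end{remark}

\subsection{Signed Tensors}

Our last result shows that Corollary \ref{cor:consistent} fails for weights of both signs. It also shows that the spectral condition of \cite{MSB} cannot be removed by changing to a different polynomial-time estimator.

\begin{thm}\label{thm:hard}
Fix $p\geq2$. There is a family $\cK_p$ of $p$-tensor Ising models, whose weights are polynomially bounded multiples of $1/4$, such that the following hold.
\begin{enumerate}
\item Along every sequence in $\cK_p$ with $N\to\infty$, we have $F(\beta)=\Omega(N)$ for every $\beta>0$, and there is an estimator that is $\sqrt N$-consistent at every $\beta>0$.
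\item Unless $\mathrm{NP}=\mathrm{RP}$, every randomized polynomial-time estimator is inconsistent at $\beta=1$ or at $\beta=2$ along some sequence in $\cK_p$ with $N\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Organization}

Theorem \ref{thm:main} is proved in Section \ref{sec:pfmain}, Theorem \ref{thm:est} and Corollary \ref{cor:consistent} in Section \ref{sec:pfest}, and Theorem \ref{thm:hard} in Section \ref{sec:pfhard}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We first describe the algorithm and state four lemmas. We then deduce the theorem from them, and prove the lemmas in Sections \ref{sec:sample}--\ref{sec:steep}.

\subsubsection*{The Poisson representation}
Let $\ell:=\log2$. A multiset of hyperedges is a vector $S\in\mathbb Z_{\geq0}^E$, and we call its $|S|$ elements \emph{points}. Identify each hyperedge with its indicator vector in $\mathbb F_2^N$, and let $\langle S\rangle$ be the span of the hyperedges in $S$. With $\partial_eg(S):=g(S+e)-g(S)$, define
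\[
f(S):=\ell\,\big(|S|-\dim\langle S\rangle\big),\qquad\text{so that}\qquad\partial_ef(S)=\ell\,\one\{e\in\langle S\rangle\}.
\]
Let $\cS$ be the class of functions $g$ such that each $\partial_eg$ takes values in $[0,\ell]$ and is non-decreasing in $S$. Then $f\in\cS$, and every $g\in\cS$ is a supermodular set function on any finite set of labelled points.

For $\lambda\in[0,\infty)^E$, let $\Pi[\lambda]$ have independent Poisson entries with means $\lambda_e$. We will use the standard identity
\begin{equation}\label{eq:poisson}
\frac{\mathrm d}{\mathrm dv}\,\e\,g(S+\Pi[v\lambda])=\sum_e\lambda_e\,\e\,\partial_eg(S+\Pi[v\lambda]).
\end{equation}
For $t\geq0$, put $V(t,S):=\log\e\,e^{f(S+\Pi[tJ])}$. We have $e^{f(S)}=2^{-N}\sum_x\prod_e(1+x_e)^{S(e)}$, with $0^0=1$, and $\e(1+x_e)^{\Pi[tJ](e)}=e^{tJ_ex_e}$. Therefore
\[
e^{V(t,S)}=2^{-N}\sum_xe^{tH(x)}\prod_e(1+x_e)^{S(e)}.
\]
It follows that $V(0,\cdot)=f$, that $V(t,\emptyset)=F(t)$, and that $V$ is convex in $t$, with
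\begin{equation}\label{eq:hjb}
\partial_tV(t,S)=\sum_eJ_eq_e(t,S),\qquad q_e(t,S):=e^{\partial_eV(t,S)}-1.
\end{equation}
Since $0\leq\partial_ef\leq\ell$, we have $q_e\in[0,1]$. Note that $\rho_e(t):=q_e(t,\emptyset)$ equals $\e_tX_e$. Define
\[
L(t):=\sum_eJ_e\,\rho_e(t)(1-\rho_e(t)),\qquad\text{so that}\qquad0\leq L(t)\leq U(t).
\]

\subsubsection*{The control problem}
Fix $b>0$ and an integer $T\geq4$, and put
\[
\kappa:=1/T,\qquad\delta:=\kappa b,\qquad a:=1+2\kappa,\qquad s:=\kappa/4.
\]
For $\theta\in[0,1]$ define
\[
h(\theta):=(1+\theta)\log(1+\theta)-\theta,\qquad r(\theta):=1+\theta+\kappa(2\theta-1),\qquad c(\theta):=h(\theta)+\kappa\ell\theta.
\]
Here $h(\theta)$ is the relative entropy cost of raising a Poisson rate from $1$ to $1+\theta$. The rate $r(\theta)=1-\kappa+a\theta$ and the cost $c$ are small perturbations of $1+\theta$ and $h$, whose purpose is to absorb the sampling error. Let $\bar c$ be the piecewise linear interpolation of $c$ at the multiples of $\kappa$. It is convex, and since $0\leq c''\leq1$,
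\begin{equation}\label{eq:cbar}
c(\theta)\leq\bar c(\theta)\leq c(\theta)+\tfrac\kappa2\min\{\theta,1-\theta\}.
\end{equation}
For $\tau\in\mathbb R$ define the one-stage operator
\[
\cA_\tau g(S):=\max_{\theta\in[0,1]^E}\Big\{\e\,g\big(S+\Pi[(\delta J_er(\theta_e))_e]\big)-\delta\sum_eJ_e\big(\bar c(\theta_e)-a\tau\theta_e\big)\Big\}.
\]
This operator is monotone and convex in $g$, and it commutes with the addition of constants.

\subsubsection*{The algorithm}
A \emph{type} is a pair $i=(e,l)\in\cI:=E\times\{1,\ldots,T\}$. Its intensity and its price are
\[
\lambda_i:=a\kappa\delta J_e,\qquad u_i:=\frac{c(l\kappa)-c((l-1)\kappa)}{a\kappa}\in[0,\ell].
\]
The prices increase with $l$. A point of type $(e,l)$ is a copy of $e$, and $u(R)$ is the total price of a set $R$ of points. Fix an integer $K\geq1$ and let $M:=K^3$. We define random functions $G_0,\ldots,G_T$, starting from $G_0:=f$. To generate $G_j$, draw a set $\cC$ of \emph{candidates} that has an independent Poisson number of points of each type $i$, with mean $K\lambda_i$. Then, independently for $m=1,\ldots,M$, draw three independent objects:
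\begin{itemize}
\item a copy $G^m$ of $G_{j-1}$;
\item a copy $B^m$ of $B:=\Pi[(1-\kappa)\delta J]$;
\item a subset $\cC^m\subseteq\cC$ that retains each candidate independently with probability $1/K$.
\end{itemize}
Put
\begin{equation}\label{eq:G}
G_j(S):=\max_{R\subseteq\cC}\frac1M\sum_{m=1}^M\Big\{G^m\big(S+B^m+(R\cap\cC^m)\big)-u(R\cap\cC^m)\Big\}.
\end{equation}
If $G_{j-1}\in\cS$, the expression being maximized is supermodular in the labelled points of $S$ and $R$ jointly. Partial maximization preserves supermodularity, and it preserves the bounds on the increments in $S$. So $G_j\in\cS$ for all $j$. Let $g_j:=\e G_j\in\cS$. The algorithm estimates
\[
W(b):=g_T(\emptyset)
\]
by averaging independent copies of $G_T(\emptyset)$.

\begin{lem}[Sampling]\label{lem:sample}
For $1\leq j\leq T$,
\[
\cA_0g_{j-1}\leq g_j\leq\tfrac12\big(\cA_sg_{j-1}+\cA_{-s}g_{j-1}\big)+8\delta J(E)Ke^{-Ks^2}.
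\]
\end{lem}

\begin{lem}[Upper comparison]\label{lem:upper}
For $t\geq0$ and $|\tau|\leq s$, we have $\cA_\tau V(t,\cdot)\leq V(t+\delta(1+a\tau),\cdot)$.
\end{lem}

\begin{lem}[Lower comparison]\label{lem:lower}
If $b_0>0$ and $|b-b_0|\geq4\delta$, then
\[
\cA_0^Tf(\emptyset)\geq F(b_0)+(b-b_0)U(b_0)-14\,\delta L(b_0).
\]
\end{lem}

\begin{lem}[Steepness]\label{lem:steep}
For $t>0$ and $0<\ve<1$, both $U((1+\ve)t)-U(t)$ and $U(t)-U((1-\ve)t)$ are at least $\frac\ve2L(t)$.
\end{lem}

We now complete the proof of Theorem \ref{thm:main}. Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs, and put $t_j:=\delta\sum_{k\leq j}(1+as\sigma_k)$ and $\eta(b):=8bJ(E)Ke^{-Ks^2}$. By Lemmas \ref{lem:sample} and \ref{lem:upper} and the properties of $\cA_\tau$, induction on $j$ gives $g_j\leq\e V(t_j,\cdot)+j\kappa\eta(b)$. The variable $t_T$ has mean $b$ and lies between $(1-\kappa)b$ and $(1+\kappa)b$. Since $F$ is convex,
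\begin{equation}\label{eq:Wupper}
W(b)\leq\tfrac12\big\{F((1-\kappa)b)+F((1+\kappa)b)\big\}+\eta(b).
\end{equation}
Lemmas \ref{lem:sample} and \ref{lem:lower} give
\begin{equation}\label{eq:Wlower}
W(b)\geq F(b_0)+(b-b_0)U(b_0)-14\kappa bL(b_0)\qquad\text{whenever }|b-b_0|\geq4\kappa b.
\end{equation}

Take $T:=\lceil72/\ve^2\rceil$ and $K:=\lceil CT^2\log(nT)\rceil$, with $C$ so large that $Ke^{-Ks^2}\leq(nT)^{-4}$. Choosing $b_0=(1-14\kappa)b$ in \eqref{eq:Wlower} and using $L\leq U$ gives $W(b)\geq F((1-\ve)b)$. By \eqref{eq:Wupper}, $W(b)\leq F((1+\ve)b)+\frac1{2n}$. So any estimate of $W(b)$ with error at most $\frac1{2n}$ satisfies \eqref{eq:mainF}.

For \eqref{eq:mainU}, let $b_\pm:=(1\pm\ve/2)b$ and $U_\pm:=U((1\pm\ve)b)$. The two points $(1\pm\kappa)b_+$ lie in $[b,(1+\ve)b]$, where $F(t)\leq F(b)+(t-b)U_+$. The two points $(1\pm\kappa)b_-$ lie in $[(1-\ve)b,b]$, where $F(t)\leq F(b)+(t-b)U_-$. Apply \eqref{eq:Wupper} and \eqref{eq:Wlower} at $b_\pm$, with $b$ in the role of $b_0$. This gives
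\[
F(b)\pm\frac{\ve b}2U(b)-18\kappa bL(b)\ \leq\ W(b_\pm)\ \leq\ F(b)\pm\frac{\ve b}2U_\pm+\eta(b_+).
\]
We have $18\kappa/\ve\leq\ve/4$ and $\eta(b_+)/(\ve b)\leq\frac1{2n}$. Hence, by Lemma \ref{lem:steep},
\[
\frac{W(b_+)-W(b_-)}{\ve b}\leq\frac{U_++U(b)}2+\frac\ve4L(b)+\frac1{2n}\leq U_++\frac1{2n},
\]
and in the same way
\[
\frac{W(b_+)-W(b_-)}{\ve b}\geq\frac{U(b)+U_-}2-\frac\ve4L(b)-\frac1{2n}\geq U_--\frac1{2n}.
\]
So \eqref{eq:mainU} holds for this difference quotient, if $W(b_\pm)$ are estimated with error at most $\ve b/(4n)$.

It remains to bound the running time. Unrolling \eqref{eq:G} gives a tree with $M^T$ leaves and a set of candidates at each internal vertex. Then $G_T(\emptyset)$ is the maximum, over subsets $R$ of all the candidates, of the average over the leaves of
\[
f\big(\text{the multisets }B^m\text{ and }R\cap\cC^m\text{ on the path to the leaf}\big)-\big(\text{the price of these points of }R\big).
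\]
This function of $R$ is supermodular, and it is evaluated by $M^T$ Gaussian eliminations. A supermodular function can be maximized exactly with a number of evaluations and operations that is polynomial in the size of its ground set \cite{schrijver}. The total number of candidates is Poisson with mean at most $2KbJ(E)M^T$. So one copy of $G_T(\emptyset)$ takes expected time polynomial in $n$, $K$ and $M^T$.

The number of points in the sets $B^m$ and $\cC^m$ along one path is Poisson with mean at most $3bJ(E)$, and $G_T(\emptyset)$ lies between $0$ and the average of these numbers. Thus $\e G_T(\emptyset)^2\leq(1+3bJ(E))^2$. By Chebyshev's inequality, $(n/\ve)^C$ copies give all the required estimates with probability $7/8$. Finally, $(\log n)^{3T}\leq(3T)!\,n$, so $M^T=K^{3T}\leq nT^{CT}$. Stopping the algorithm after eight times its expected running time adds at most $1/8$ to the failure probability. This proves the theorem. \qed

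\subsection{Proof of Lemma \ref{lem:sample}}\label{sec:sample}

Fix $S$ and write $g:=g_{j-1}$. For the lower bound, fix $\theta\in[0,1]^E$. Put each candidate of type $(e,l)$ into $R$ independently, with probability $\min\{1,(T\theta_e-l+1)_+\}$. Then $B^m+(R\cap\cC^m)$ has the law of $\Pi[(\delta J_er(\theta_e))_e]$ and is independent of $G^m$, and $\e\,u(R\cap\cC^m)=\delta\sum_eJ_e\bar c(\theta_e)$. Taking expectations in \eqref{eq:G} gives $g_j(S)\geq\cA_0g(S)$.

For the upper bound, we construct a dual certificate for the problem without sampling and then apply it to the sampled problem.

\subsubsection*{The certificate}
For $A\subseteq\cI$, let $\Pi_A$ have an independent Poisson number of points of each type $i\in A$, with mean $\lambda_i$. Put $\gamma(A):=\e\,g(S+B+\Pi_A)$, which is supermodular in $A$. For an ordering $\pi$ of $\cI$, let $\pi_i$ be the set of types before $i$, and put
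\[
y_i^\pi:=\frac{\gamma(\pi_i\cup\{i\})-\gamma(\pi_i)}{\lambda_i}.
\]
By supermodularity, every $y$ in the convex hull of the vectors $y^\pi$ satisfies
\begin{equation}\label{eq:base}
\sum_{i\in A}\lambda_iy_i\geq\gamma(A)-\gamma(\emptyset)\quad\text{for all }A\subseteq\cI,
\end{equation}
with equality for $A=\cI$. Following Fujishige \cite{fujishige}, choose $y$ in this hull to minimize $\sum_i\lambda_i(y_i-u_i)^2$. Put $z_i:=y_i-u_i$, and let $\pi'$ order the types by decreasing $z_i$. The optimality of $y$ gives
\[
0\leq\sum_i\lambda_iz_i(y_i^{\pi'}-y_i)=\int_{\mathbb R}\ \sum_{i:z_i>t}\lambda_i(y_i^{\pi'}-y_i)\,\mathrm dt.
\]
The vector $y^{\pi'}$ attains equality in \eqref{eq:base} on each set $\{i:z_i>t\}$, so the integrand is non-positive. It is a right-continuous step function, so it vanishes identically. Thus $y$ also attains equality on these sets. For $\tau\in\mathbb R$ and $A=\{i:z_i>-\tau\}$ we obtain
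\begin{equation}\label{eq:cert}
\gamma(\emptyset)+\sum_i\lambda_i(z_i+\tau)_+=\gamma(A)-\sum_{i\in A}\lambda_i(u_i-\tau)\leq\cA_\tau g(S).
\end{equation}
For the last step, take $\theta_e=\kappa\,|\{l:(e,l)\in A\}|$ and recall that the prices increase with $l$.

\subsubsection*{The sampled problem}
Write $y=\e\,y^\pi$ for a random ordering $\pi$. Order the candidates by their types according to $\pi$, and break ties by independent uniform labels in $[0,1]$. For a candidate $\xi$ that is a copy of $e$, let
\[
Y^m(\xi):=\e_{\mathrm{order}}\ \partial_eG^m\big(S+B^m+\{\xi'\in\cC^m:\xi'\text{ precedes }\xi\}\big)\in[0,\ell],
\]
where the expectation is over $\pi$ and the labels only. Since $G^m\in\cS$, adding the points of $R\cap\cC^m$ in this order shows that
\[
G^m\big(S+B^m+(R\cap\cC^m)\big)\leq G^m(S+B^m)+\sum_{\xi\in R\cap\cC^m}Y^m(\xi)\qquad\text{for all }R\subseteq\cC.
\]
Substitute this in \eqref{eq:G} and maximize over each candidate separately. The Mecke formula for the Poisson process $\cC$ then gives
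\begin{equation}\label{eq:mecke}
g_j(S)\leq\gamma(\emptyset)+\sum_i\lambda_i\,\e(Z_i)_+,\qquad Z_i:=\frac KM\sum_{m=1}^MI^m\big(Y^m(\xi)-u_i\big).
\end{equation}
Here $\xi$ is an extra candidate of type $i$, and the indicators $I^m=\one\{\xi\in\cC^m\}$ are Bernoulli$(1/K)$ variables independent of the $Y^m(\xi)$.

Fix $i=(e,l)$. The other points of $\cC^m$ have the law of $\Pi_\cI$. Given $\pi$, and given that the label of $\xi$ is $v$, those preceding $\xi$ consist of $\Pi_{\pi_i}$ and a Poisson$(v\lambda_i)$ number of copies of $e$. Integrating \eqref{eq:poisson} over $v$ gives $\e Y^m(\xi)=y_i$. Hence $\e Z_i=z_i$.

Next, let $\bar Y:=\e[Y^1(\xi)\mid\cC]$. It has the form $\e[\psi(\cC^1)\mid\cC]$ for a deterministic function $\psi$ with values in $[0,\ell]$. Color the points of $\cC$ independently and uniformly with $K$ colors. The color classes $D_1,\ldots,D_K$ are independent copies of $\Pi_\cI$, and $\bar Y=\e[K^{-1}\sum_k\psi(D_k)\mid\cC]$. By Jensen's inequality and Hoeffding's lemma, $\e\,e^{t(\bar Y-y_i)}\leq e^{t^2\ell^2/(8K)}$ for all $t$. Since $2\ell^2<1$,
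\[
\p(|\bar Y-y_i|>s/2)\leq2e^{-Ks^2}.
\]
Given $\cC$, the variable $Z_i$ is an average of $M$ independent variables with mean $\bar Y-u_i$, all lying in a fixed interval of length $K\ell$. Hoeffding's inequality and $M=K^3$ give $\p(|Z_i-\bar Y+u_i|>s/2)\leq2e^{-Ks^2}$. Therefore $\p(|Z_i-z_i|>s)\leq4e^{-Ks^2}$. Also $|Z_i-z_i|\leq K$ always.

The convex function $t\mapsto(z_i+t)_+$ exceeds the line through its values at $\pm s$ by at most $(|t|-s)_+$. Taking $t=Z_i-z_i$, which has mean zero, we get
\[
\e(Z_i)_+\leq\tfrac12\big\{(z_i+s)_++(z_i-s)_+\big\}+4Ke^{-Ks^2}.
\]
The lemma follows from \eqref{eq:cert}, \eqref{eq:mecke} and $\sum_i\lambda_i=a\delta J(E)\leq2\delta J(E)$. \qed

\subsection{Proof of Lemma \ref{lem:upper}}

We claim that for $\theta,q\in[0,1]$ and $|\tau|\leq s$,
\begin{equation}\label{eq:ham}
r(\theta)\log(1+q)-c(\theta)+a\tau\theta\leq(1+a\tau)q.
\end{equation}
First, $(1+\theta)\log(1+q)-q$ is maximized over $q$ at $q=\theta$, so $(1+\theta)\log(1+q)-h(\theta)\leq q$. Next, $\log(1+q)\geq q/2$ and $\ell-\log(1+q)\geq(1-q)/2$. Hence
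\begin{align*}
\kappa(2\theta-1)\log(1+q)-\kappa\ell\theta&=-\kappa\big\{\theta(\ell-\log(1+q))+(1-\theta)\log(1+q)\big\}\\
&\leq-\tfrac\kappa2\big\{\theta(1-q)+(1-\theta)q\big\}\leq-\tfrac\kappa2|\theta-q|.
\end{align*}
Since $a|\tau|\leq\kappa/2$, the right side is at most $a\tau(q-\theta)$. Adding the two bounds proves \eqref{eq:ham}.

Now fix $S$ and $\theta\in[0,1]^E$. For $0\leq v\leq\delta$ let
\[
\Psi(v):=\e\,V\big(t+(\delta-v)(1+a\tau),\ S+\Pi[(vJ_er(\theta_e))_e]\big).
\]
By \eqref{eq:poisson}, \eqref{eq:hjb} and \eqref{eq:ham}, with $q_e$ evaluated at the same arguments as $V$,
\[
\Psi'(v)=\e\sum_eJ_e\big\{r(\theta_e)\log(1+q_e)-(1+a\tau)q_e\big\}\leq\sum_eJ_e\big(c(\theta_e)-a\tau\theta_e\big).
\]
Integrate over $[0,\delta]$, use $c\leq\bar c$, and maximize over $\theta$. \qed

\subsection{Proof of Lemma \ref{lem:lower}}

The optimal control in continuous time reacts to each new point at once, while a control with $T$ stages cannot. We let the latter draw its points slightly in advance, so that it can follow the former with a delay. The only loss is in the first and last few stages and from the perturbation of the rate and cost. It vanishes on hyperedges with $\rho_e(b_0)\in\{0,1\}$. In this proof $\rho_e:=\rho_e(b_0)$.

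\subsubsection*{The optimal process}
Let $(\Pi_t)_{0\leq t\leq b_0}$ be the pure birth process that starts from $\emptyset$ and adds a copy of $e$ at rate $J_e(1+\theta_e(t))$, where $\theta_e(t):=q_e(b_0-t,\Pi_t)$. This is the Doob transform by $e^{V}$ of the Poisson process with rates $J_e$. Its law therefore has density $e^{f(\Pi_{b_0})-F(b_0)}$ with respect to that process. Since $e^{\partial_ef(S)}=1+\one\{e\in\langle S\rangle\}$, it follows that
\[
\theta_e(t)=\p\big(e\in\langle\Pi_{b_0}\rangle\mid\Pi_v,\ v\leq t\big).
\]
For $t>b_0$, put $\theta_e(t):=\theta_e(b_0)=\one\{e\in\langle\Pi_{b_0}\rangle\}$, and continue the process with rates $J_e(1+\theta_e(t))$. For $t<0$, put $\theta_e(t):=\rho_e$. Then $\e\,\theta_e(t)=\rho_e$ for every real $t$. Let
\[
D(t):=\sum_eJ_e\int_0^t\e\,h(\theta_e(v))\,\mathrm dv.
\]

Call a point of the process \emph{marked} in either of two cases: it is born by time $b_0$ and lies in the span of the other points of $\Pi_{b_0}$, or it is born later and lies in $\langle\Pi_{b_0}\rangle$. The expected number of marked copies of $e$ born in a time interval of length $w$ is
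\begin{equation}\label{eq:marked}
2wJ_e\rho_e.
\end{equation}
After time $b_0$ this is immediate. Before time $b_0$ it follows from the Mecke formula, because adding a marked point doubles the density.

Put $\Theta_t:=f(\Pi_t)$ for $t\leq b_0$. For $t>b_0$, let $\Theta_t$ be $f(\Pi_{b_0})$ plus $\ell$ times the number of marked points born in $(b_0,t]$. We claim that
\begin{equation}\label{eq:tangent}
\e\,\Theta_t-D(t)\geq F(b_0)+(t-b_0)U(b_0)\qquad\text{for all }t\geq0.
\end{equation}
For $t\leq b_0$, Dynkin's formula and \eqref{eq:hjb} give $\e V(b_0-t,\Pi_t)=F(b_0)+D(t)$. Convexity of $V$ in its first argument gives
\[
f(\Pi_t)=V(0,\Pi_t)\geq V(b_0-t,\Pi_t)-(b_0-t)\sum_eJ_e\theta_e(t).
\]
Taking expectations proves \eqref{eq:tangent} in this range. For $t>b_0$, the left side of \eqref{eq:tangent} increases at rate $\sum_eJ_e\rho_e(2\ell-h(1))=U(b_0)$, because $h(0)=0$ and $h(1)=2\ell-1$.

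\subsubsection*{The delayed control}
Let $(\mathcal N_e)_{e\in E}$ be independent Poisson processes of rate one. Construct $\Pi$ by the random time change \cite[Chapter 6]{EK}
\[
\Pi_t(e)=\mathcal N_e(\Lambda_e(t)),\qquad\Lambda_e(t):=J_e\int_0^t(1+\theta_e(v))\,\mathrm dv.
\]
For $j\geq1$, let $\theta_e^{(j)}$ be the average of $\theta_e(\cdot)$ over $[(j-4)\delta,(j-3)\delta]$. For $0\leq j\leq T$ put
\[
\hat\Lambda_e(j):=\delta J_e\sum_{k\leq j}r(\theta_e^{(k)})=J_e\int_{-3\delta}^{(j-3)\delta}r(\theta_e(v))\,\mathrm dv,\qquad S_j(e):=\mathcal N_e(\hat\Lambda_e(j)).
\]
We have $|r(\theta)-(1+\theta)|\leq\kappa$, $1\leq1+\theta\leq2$ and $\kappa b=\delta$. Hence, for $3\leq j\leq T$,
\begin{equation}\label{eq:buffer}
\Lambda_e((j-3)\delta)+2\delta J_e\leq\hat\Lambda_e(j)\leq\Lambda_e((j-3)\delta)+7\delta J_e.
\end{equation}

Let $\cG_j$ be the information in the paths of the $\mathcal N_e$ on $[0,\hat\Lambda_e(j)]$. We check by induction that $\theta^{(j+1)}$ is $\cG_j$-measurable. For $j\leq2$ it is deterministic. For $j\geq3$, the process $\Pi$ has already been determined up to time $(j-3)\delta$. Running it for a further time $\delta$ uses at most $2\delta J_e$ more of the clock $\mathcal N_e$, and by \eqref{eq:buffer} this part of the clock has been revealed. This proves the claim. The unrevealed parts of the clocks are independent Poisson processes, so given $\cG_j$, the increment $S_{j+1}-S_j$ has the law of $\Pi[(\delta J_er(\theta_e^{(j+1)}))_e]$.

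Apply the definition of $\cA_0$ at each of the $T$ stages, and then Jensen's inequality for $\bar c$. This gives
\begin{equation}\label{eq:policy}
\cA_0^Tf(\emptyset)\geq\e f(S_T)-\sum_eJ_e\int_{-3\delta}^{b-3\delta}\e\,\bar c(\theta_e(v))\,\mathrm dv.
\end{equation}

\subsubsection*{The loss}
Let $t^*:=b+4\delta$. By \eqref{eq:buffer}, $\Pi_{b-3\delta}\leq S_T\leq\Pi_{t^*}$. Call the points of $\Pi_{t^*}$ that are not in $S_T$ \emph{missing}. They are born in $(b-3\delta,t^*]$. By assumption, either $t^*\leq b_0$ or $b-3\delta\geq b_0$. In the first case, deleting an unmarked point from a sub-multiset of $\Pi_{b_0}$ does not change $f$. In the second case, $S_T$ contains $\Pi_{b_0}$, and each further marked point raises $f$ by $\ell$. So in both cases
\begin{equation}\label{eq:missing}
f(S_T)\geq\Theta_{t^*}-\ell\cdot\#\{\text{marked missing points}\}.
\end{equation}
The expected number of missing copies of $e$ is
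\[
\e\Lambda_e(t^*)-\e\hat\Lambda_e(T)=J_e\big\{t^*(1+\rho_e)-b\,r(\rho_e)\big\}=\delta J_e(5+2\rho_e).
\]
By \eqref{eq:marked}, the expected number of marked ones among them is also at most $14\delta J_e\rho_e$.

Next, let $\omega_e:=\min\{\rho_e,1-\rho_e\}$. By \eqref{eq:cbar} and Jensen's inequality,
\begin{align*}
\int_{-3\delta}^{b-3\delta}\e\,\bar c(\theta_e)-\int_0^{t^*}\e\,h(\theta_e)&\leq\delta\Big(\ell\rho_e+\frac{\omega_e}2\Big)+3\delta h(\rho_e)-\int_{b-3\delta}^{t^*}\e\,h(\theta_e)\\
&\leq\delta\Big(\ell\rho_e+\frac{\omega_e}2-4h(\rho_e)\Big).
\end{align*}
Combining these bounds with \eqref{eq:tangent} at $t=t^*$, \eqref{eq:policy} and \eqref{eq:missing}, we obtain
\[
\cA_0^Tf(\emptyset)\geq F(b_0)+(b-b_0)U(b_0)-\delta\sum_eJ_e\chi_e,
\]
where
\[
\chi_e:=\ell\rho_e+\frac{\omega_e}2-4h(\rho_e)+\ell\min\{14\rho_e,\,5+2\rho_e\}-4\rho_e.
\]
If $\rho_e\leq\frac12$, then $h\geq0$ gives $\chi_e\leq(15\ell-\frac72)\rho_e\leq7\omega_e$. If $\rho_e>\frac12$, then the tangent bound $h(\rho_e)\geq2\ell-1-\ell(1-\rho_e)$ gives $\chi_e\leq(\frac92+\ell)(1-\rho_e)\leq7\omega_e$. Since $\omega_e\leq2\rho_e(1-\rho_e)$, the lemma follows. \qed

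\subsection{Proof of Lemma \ref{lem:steep}}\label{sec:steep}

This is a standard differential inequality for random-cluster measures (compare \cite[Chapter 2]{grimmett}), and we include the argument. Let $S$ have the law
\[
\phi_t(S)\propto e^{f(S)}\prod_e\frac{(tJ_e)^{S(e)}}{S(e)!},
\]
and let $A:=\{e\in\langle S\rangle\}$. Then $\rho_e(t)=\phi_t(A)$, and so $t\rho_e'(t)=\mathrm{Cov}(\one_A,|S|)$. The weights $\phi_t$ are log-supermodular, and both $\one_A$ and $|S|-\one_A$ are non-decreasing in $S$. The FKG inequality \cite{FKG}, applied on $\{0,\ldots,k\}^E$ with $k\to\infty$, shows that these two functions have non-negative covariance. Therefore
\[
t\rho_e'(t)\geq\rho_e(t)(1-\rho_e(t)).
\]
Equivalently, $\rho_e(t)/\{t(1-\rho_e(t))\}$ is non-decreasing. With $\rho=\rho_e(t)$, this gives
\[
\rho_e((1+\ve)t)-\rho\geq\frac{\ve\rho(1-\rho)}{1+\ve\rho},\qquad\rho-\rho_e((1-\ve)t)\geq\frac{\ve\rho(1-\rho)}{1-\ve\rho}.
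\]
Multiply by $J_e$ and sum over $e$. \qed

\section{Proofs from Section \ref{sec:est}}\label{sec:pfest}

\subsection{Proof of Theorem \ref{thm:est}}

Consider the grid of points $(1+\ve/2)^k/n$ in $[1/n,n]$. At each grid point $b$, run the algorithm of Theorem \ref{thm:main} with accuracy $\ve/2$ independently $C\log(n/\ve)$ times, and let $\hat U(b)$ be the median of the outputs. With probability at least $1-1/n$, all these medians satisfy \eqref{eq:mainU} with $\ve/2$ in place of $\ve$. Let $\tilde\beta$ be the smallest grid point $b$ with $\hat U(b)\geq H(X)$, and put $\tilde\beta=n$ if there is none.

If $\tilde\beta>1/n$, there is a grid point $b\geq\tilde\beta/(1+\ve/2)$ with $\hat U(b)<H(X)$. Since $(1-\ve/2)/(1+\ve/2)\geq1-\ve$, on the event above we have
\begin{equation}\label{eq:approxmle}
\begin{aligned}
H(X)&\geq U((1-\ve)\tilde\beta)-1/n&&\text{if }\tilde\beta>1/n,\\
H(X)&\leq U((1+\ve)\tilde\beta)+1/n&&\text{if }\tilde\beta<n.
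\end{aligned}
\end{equation}
Thus $\tilde\beta\geq(\beta+\Delta)/(1-\ve)$ implies $H(X)\geq U(\beta+\Delta)-1/n$. For any $x$ that satisfies this last inequality, convexity of $F$ and $\Delta\leq n$ give
\[
\frac{\p_{\beta+\Delta}(x)}{\p_\beta(x)}=e^{\Delta H(x)-F(\beta+\Delta)+F(\beta)}\geq e^{\Delta(H(x)-U(\beta+\Delta))}\geq\frac13.
\]
So the set of such $x$ has $\p_\beta$-probability at most $3\alpha(\beta,\beta+\Delta)$. In the same way, $\tilde\beta\leq(\beta-\Delta)/(1+\ve)$ implies $H(X)\leq U(\beta-\Delta)+1/n$. On that set $\p_{\beta-\Delta}\geq\p_\beta/3$, so its probability is at most $3\alpha(\beta,\beta-\Delta)$. \qed

\subsection{Proof of Corollary \ref{cor:consistent}}

Let $n_0:=N+|E|$, and let $\p_\beta'$ be the model with weights $\min\{J_e,n_0\}$. Our estimator is that of Theorem \ref{thm:est} for this model, with $n=n_0^2$ and $\ve=\ve_n$. It runs in time polynomial in $n_0$.

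Call $e$ heavy if $J_e>n_0$. In the ferromagnetic model with $e$ removed, $X_e$ has non-negative mean, as is seen by expanding $e^{\beta H}$ in powers of $\beta$. So under both $\p_\beta$ and $\p_\beta'$, a heavy hyperedge has $X_e=-1$ with probability at most $e^{-2\beta n_0}$. The two measures agree conditionally on $X_e=1$ for all heavy $e$. Hence their total variation distance tends to zero for each fixed $\beta>0$, and an estimator is consistent at $\beta$ under one if and only if it is consistent under the other.

Now let $\beta\in I$, and take $\Delta>0$ with $\beta\pm\Delta\in I$. An estimator that is consistent on $I$ gives tests of $\p_\beta'$ against $\p_{\beta\pm\Delta}'$ with vanishing errors. So $\alpha(\beta,\beta\pm\Delta)\to0$ for the truncated model. Since $\ve_n\to0$, Theorem \ref{thm:est} gives $\p_\beta(|\tilde\beta-\beta|>2\Delta)\to0$. As $\Delta$ can be arbitrarily small, the corollary follows. \qed

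\section{Proof of Theorem \ref{thm:hard}}\label{sec:pfhard}

We use the theorem of Valiant and Vazirani \cite{VV}: if a randomized polynomial-time algorithm finds the satisfying assignment of every CNF formula that has exactly one, then $\mathrm{NP}=\mathrm{RP}$. We build a model with a set of trivial configurations, which have constant probability at a temperature determined by the first bit of that assignment. Deciding between two alternatives of which exactly one holds follows the idea of Even, Selman and Yacobi \cite{ESY}.

\subsubsection*{The construction}
Let $\psi$ be a CNF formula with exactly one satisfying assignment $w^*$, and let $n$ be a large integer that is at least the length of $\psi$. Put $\beta_0:=1$, $\beta_1:=2$ and $\varphi(\beta):=\log(1+e^\beta)$. For $i=0,1$, compute integers $k_i,m_i$ such that
\[
|k_i-n\varphi'(\beta_i)|\leq1,\qquad|m_i\log2-n\varphi(\beta_i)+\beta_ik_i|\leq\log2.
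\]
Since $0<\varphi(\beta_i)-\beta_i\varphi'(\beta_i)<\log2$, for large $n$ we have $0\leq m_i\leq n$, and also $0\leq k_0\leq k_1$.

Consider $0/1$ variables consisting of a bit $\zeta$, an assignment $w$ for $\psi$, and $y,z\in\{0,1\}^n$. A configuration is \emph{valid} if it is of one of the following two kinds:
\begin{itemize}
\item \emph{trivial}: $\zeta=0$, $w=0$ and $y=0$, with $z$ arbitrary;
\item \emph{non-trivial}: $\zeta=1$, $w$ satisfies $\psi$, and the first $m_{w_1}$ coordinates of $z$ are zero, with $y$ and the rest of $z$ arbitrary.
\end{itemize}
Let $Q:=\sum_jy_j-k_0\zeta-(k_1-k_0)w_1$. Then $Q\leq n$ always. On trivial configurations $Q=0$, and on non-trivial ones $Q=\sum_jy_j-k_{w_1}$. Let $\mu_\beta$ be the measure proportional to $e^{\beta Q}$ on the valid configurations.

Validity can be checked by a circuit with $O(n)$ AND and NOT gates. Add a variable $v$ for each gate. Use the penalty $v'v''-2v(v'+v'')+3v$ for $v=v'\wedge v''$, the penalty $(v+v'-1)^2$ for $v=\neg v'$, and the penalty $1-v$ for the output gate. Their sum $P$ is a quadratic polynomial with non-negative integer values. It vanishes exactly on the valid configurations with correct gate values.

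Represent each variable as $(1+x_j)/2$ for a spin $x_j$, and add $p+1$ auxiliary spins $\xi_1,\ldots,\xi_{p+1}$. The total number of spins is $N=\Theta(n)$. Write $Q-N^2P$ as a multilinear polynomial in $x$ and drop its constant term. Let $\Gamma$ be the sum of the absolute values of its coefficients. Multiply each monomial of degree $d\in\{1,2\}$ by $\xi_1\cdots\xi_{p-d}$, and add
\[
(\Gamma+N^2)\sum_{j=1}^{p+1}\prod_{k\neq j}\xi_k.
\]
The result is a $p$-tensor Hamiltonian $H$, which can be computed in polynomial time. The family $\cK_p$ consists of all models obtained in this way.

All $p+1$ products in the last display equal $1$ if and only if the $\xi_j$ have a common value $\xi$ with $\xi^p=1$. In that case $H$ equals $Q-N^2P$ evaluated at $\xi x$, plus a constant. A configuration in which this fails, or in which $P(\xi x)\geq1$, has a value of $H$ smaller than that of a trivial configuration by at least $N^2-N$. Therefore, up to total variation distance $2^Ne^{-\beta(N^2-N)}$, a sample from $\p_\beta$ consists of a uniform $\xi\in\{-1,1\}$ with $\xi^p=1$, and an independent sample $\xi x$ from $\mu_\beta$ together with its gate values.

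\subsubsection*{Proof of \textup{(1)}}
Since $\max H\geq N^2$, we have $F(\beta)\geq\beta N^2-N\log2=\Omega(N)$. Let $i:=w_1^*$. Under $\mu_\beta$, the odds of a non-trivial against a trivial configuration are
\[
\mathcal O(\beta)=(1+e^\beta)^ne^{-\beta k_i}2^{-m_i}=\exp\Big\{n\big[\varphi(\beta)-\varphi(\beta_i)-(\beta-\beta_i)\varphi'(\beta_i)\big]+O_\beta(1)\Big\},
\]
and $\mathcal O(\beta_i)\leq2$. Estimate $\beta$ by $\beta_i$ if the sample is trivial, and by $(\varphi')^{-1}(n^{-1}\sum_jy_j)$ otherwise. Given a non-trivial sample, the $y_j$ are independent with mean $\varphi'(\beta)$, so the error is of order $1/\sqrt n$. A trivial sample gives the exact value if $\beta=\beta_i$. If $\beta\neq\beta_i$, a trivial sample has probability tending to zero, by the strict convexity of $\varphi$. So this estimator, which depends on $w_1^*$, is $\sqrt N$-consistent at every $\beta>0$.

\subsubsection*{Proof of \textup{(2)}}
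Suppose that a polynomial-time estimator $\hat\beta$ is consistent at $\beta_0$ and at $\beta_1$ along every sequence in $\cK_p$. Then $\p_{\beta_i}(|\hat\beta-\beta_i|\geq\frac12)\to0$ for $i=0,1$, uniformly over the models in $\cK_p$ as $N\to\infty$. For $i=w_1^*$, the trivial configurations have $\mu_{\beta_i}$-probability at least $1/3$. So, given that the sample is trivial, we still have $|\hat\beta-\beta_i|<\frac12$ with probability tending to one.

The conditional law of a trivial sample does not depend on $w^*$, and it is easy to generate: draw $z$ and $\xi$ uniformly and evaluate the gates. Running $\hat\beta$ on this sample therefore reveals $w_1^*$ with probability at least $2/3$, once $n$ is large enough. Majority voting makes the error probability exponentially small. Repeating this with each variable of $\psi$ in the first position finds $w^*$ in randomized polynomial time. Hence $\mathrm{NP}=\mathrm{RP}$. \qed

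\begin{thebibliography}{99}

\bibitem{besag} J. Besag, Statistical analysis of non-lattice data, {\it The Statistician}, Vol. 24, 179--195, 1975.

\bibitem{BM} B. B. Bhattacharya and S. Mukherjee, Inference in Ising models, {\it Bernoulli}, Vol. 24, 493--525, 2018.

\bibitem{BGS} G. Bresler, D. Gamarnik, and D. Shah, Hardness of parameter estimation in graphical models, {\tt arXiv:1409.3836}, 2014.

\bibitem{BDM} A. Budhiraja, P. Dupuis, and V. Maroulas, Variational representations for continuous time processes, {\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, Vol. 47, 725--747, 2011.

\bibitem{chatterjee} S. Chatterjee, Estimation in spin glasses: A first step, {\it The Annals of Statistics}, Vol. 35, 1931--1946, 2007.

\bibitem{DDDK} Y. Dagan, C. Daskalakis, N. Dikkala, and A. V. Kandiros, Learning Ising models from one or multiple samples, {\it Symposium on Theory of Computing (STOC)}, 2021.

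\bibitem{DDP} C. Daskalakis, N. Dikkala, and I. Panageas, Logistic regression with peer-group effects via inference in higher-order Ising models, {\it AISTATS}, 3653--3663, 2020.

\bibitem{deb} N. Deb, Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields, {\tt arXiv:2510.04972}, 2025.

\bibitem{DK} J. Djolonga and A. Krause, Scalable variational inference in log-supermodular models, {\tt arXiv:1502.06531}, 2015.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, {\it Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{ESY} S. Even, A. L. Selman, and Y. Yacobi, The complexity of promise problems with applications to public-key cryptography, {\it Information and Control}, Vol. 61, 159--173, 1984.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Correlation inequalities on some partially ordered sets, {\it Communications in Mathematical Physics}, Vol. 22, 89--103, 1971.

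\bibitem{fujishige} S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, {\it Mathematics of Operations Research}, Vol. 5, 186--196, 1980.

\bibitem{GJ} L. A. Goldberg and M. Jerrum, Approximating the Tutte polynomial of a binary matroid and other related combinatorial polynomials, {\it Journal of Computer and System Sciences}, Vol. 79, 68--78, 2013.

\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model}, Springer, 2006.

\bibitem{HJ} T. Hazan and T. Jaakkola, On the partition function and random maximum a-posteriori perturbations, {\it International Conference on Machine Learning (ICML)}, 2012.

\bibitem{JKR} V. Jain, F. Koehler, and A. Risteski, Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective, {\it Symposium on Theory of Computing (STOC)}, 2019.

\bibitem{JS} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, {\it SIAM Journal on Computing}, Vol. 22, 1087--1116, 1993.

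\bibitem{LY} J. Liu and Y. Yin, Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time, {\tt arXiv:2611.06657}, 2026.

\bibitem{montanari} A. Montanari, Computational implications of reducing data to sufficient statistics, {\tt arXiv:1409.3821}, 2014.

\bibitem{MBCB} S. Mukherjee, S. Bhowal, A. Chatterjee, and B. B. Bhattacharya, Ising models on inhomogeneous random graphs: Inference, local asymptotic minimaxity, and limit of experiments, {\tt arXiv:2606.07065}, 2026.

\bibitem{MSW} S. Mukherjee, A. Sen, and Q. Wu, Joint parameters estimation in cubic tensor model, {\tt arXiv:2607.29619}, 2026.

\bibitem{MSB} S. Mukherjee, J. Son, and B. B. Bhattacharya, Estimation in tensor Ising models, {\tt arXiv:2008.12882}, 2020.

\bibitem{schrijver} A. Schrijver, A combinatorial algorithm minimizing submodular functions in strongly polynomial time, {\it Journal of Combinatorial Theory, Series B}, Vol. 80, 346--355, 2000.

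\bibitem{SS} C. Swamy and D. B. Shmoys, Sampling-based approximation algorithms for multistage stochastic optimization, {\it SIAM Journal on Computing}, Vol. 41, 975--1004, 2012.

\bibitem{VV} L. G. Valiant and V. V. Vazirani, NP is as easy as detecting unique solutions, {\it Theoretical Computer Science}, Vol. 47, 85--93, 1986.

\end{thebibliography}
\end{document}
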